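\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\Hm{\mathcal H}
\newcommand\Sc{\mathcal S}
\newcommand\BB{\mathscr B}
\newcommand\E{\mathscr E}
\newcommand\FF{\mathscr F}
\newcommand\csr{C^*_r}
\newcommand\eps{\varepsilon}
\newcommand\bN{\bar N}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{abstract}
Ionescu, Kumjian, Renault, Sims and Williams write the $C^*$-algebra of a groupoid $\Sigma$ with a normal subgroup bundle $\A$ as a twisted crossed product by $\Sigma/\A$. For reduced algebras they assume that $\A$ is amenable. We prove a reduced decomposition for every $\A$, and more generally for Fell bundles and fibrations of locally compact Hausdorff groupoids. The coefficient bundle is unique, and its fibres may be exotic completions of group algebras. We show that this never happens at a fibre which is a reductive group over a non-archimedean local field, whatever the neighbouring groups are.
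\end{abstract}

\title[Reduced $C^*$-algebras of groupoid extensions]{Reduced $C^*$-Algebras of Groupoid Extensions with Non-Amenable Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Our purpose is to remove amenability from the reduced form of Green's decomposition for groupoids. Green \cite[Proposition~1]{Gre} expressed the $C^*$-algebra of a group as a twisted crossed product of the $C^*$-algebra of a normal subgroup, and Kirchberg and Wassermann \cite{KW} proved the reduced counterpart. Ionescu, Kumjian, Renault, Sims and Williams treated a groupoid $\Sigma$ with a closed normal subgroup bundle $\A$ and quotient $\G$. Their main theorem \cite[Theorem~2.11]{IKRSW} gives $C^*(\Sigma)\cong C^*(\G,\Sigma,\E,\kappa)$, where $\E$ is the bundle of the full group algebras $C^*(A(u))$. It also gives the corresponding reduced isomorphism when $\A$ is amenable. For general $\A$ they suggest replacing $C^*(\A)$ by $\csr(\A)$. They leave this open, noting that the fibres of $\csr(\A)$ need not be the algebras $\csr(A(u))$ \cite[Remark~2.12]{IKRSW}.

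In Section~\ref{sec:main} we show that the twisted action always descends to the bundle $\E_r$ of fibres of $\csr(\A)$, and that
\[
\csr(\Sigma)\cong\csr(\G,\Sigma,\E_r,\kappa_r)
\]
with no amenability or exactness hypothesis (Theorem~\ref{thm:green}). No other completion of the coefficients will do. In particular, the reduced isomorphism as stated in \cite{IKRSW} holds exactly when $C^*(\A)=\csr(\A)$. We deduce these statements from a theorem about arbitrary Fell bundles and groupoid fibrations (Theorem~\ref{thm:main}).

For full algebras, that generality is due to Buss and Meyer \cite{BM}; see also Renault \cite{Ren}. Reduced versions were obtained by Deaconu, Kumjian and Ramazan for \'etale groupoids with amenable kernel \cite{DKR}, by Buss, Exel and Meyer for inverse semigroup actions under an inner exactness hypothesis \cite[Theorem~8.11]{BEM}, and by LaLonde for extensions of exact groupoids \cite[\S5]{LaL}. When $\G$ is \'etale and Hausdorff one can argue with a conditional expectation, which is not available in general. For non-Hausdorff groupoids the reduced decomposition can fail \cite{BEM}.

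One would like the fibres of $\E_r$ to be the algebras $\csr(A(u))$. This amounts to inner exactness of $\A$ \cite[Proposition~8.16]{AD}. It is automatic at amenable fibres, but by \cite{HLS} it can fail at any non-amenable residually finite group. In Section~\ref{sec:red} we prove that it cannot fail at a reductive group over a non-archimedean local field of any characteristic (Theorem~\ref{thm:red}). Nothing is assumed about the other fibres. The reason is a rigidity phenomenon: a cocompact subgroup of a minimal parabolic subgroup is always a limit of subgroups of the nearby fibres. We do not know whether the theorem extends to non-reductive algebraic groups.

Section~\ref{sec:ex} contains examples and an application to exactness.

\section{Preliminaries}

Groupoids are second countable, locally compact and Hausdorff. Banach bundles are upper semicontinuous, and Fell bundles are saturated, as in \cite{MW}. Upper limits include the value at the limit point: $\limsup_{y\to x}\phi(y)$ is the infimum of $\sup_V\phi$ over the neighbourhoods $V$ of $x$.

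\subsection{Banach bundles and Fell bundles}

We use the following standard facts about a Banach bundle over a locally compact space $Z$; see \cite[Appendix~A]{MW} and \cite[Appendix~C]{Wms}.
\begin{enumerate}
\item[(B1)] A compactly supported continuous section over a closed subset extends to one over $Z$.
\item[(B2)] A $C_c(Z)$-module of compactly supported continuous sections with dense values in each fibre is dense in the inductive-limit topology. If $Z$ is closed in $Z_1\times Z_2$, stability under the functions $\phi_1\otimes\phi_2$ suffices.
\item[(B3)] A family of Banach spaces, together with a vector space of sections having dense values and upper semicontinuous norms, has a unique Banach bundle topology making these sections continuous. To prove $b_i\to b$, it suffices to find for each $\eps>0$ a net $b_i'\to b'$ over the same points with $\|b-b'\|<\eps$ and eventually $\|b_i-b_i'\|<\eps$.
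\end{enumerate}

Let $\BB$ be a Fell bundle over a groupoid $\Sigma$ with a Haar system. The Hilbert module $\Hm(\BB)$ is the completion of $\Gamma_c(\Sigma;\BB)$ for $\langle f,g\rangle=(f^**g)|_{\Sigma^{(0)}}$. The reduced norm $\|f\|_r$ is the norm of left convolution by $f$ on $\Hm(\BB)$. It is the supremum of the norms on the fibres $L^2(\Sigma_x;\BB)$, $x\in\Sigma^{(0)}$. The \emph{Schur test} applies to such modules: the norm of an integral operator is at most the largest integral of the norm of its kernel in either variable.

\subsection{Fibrations}

Following \cite{BM}, a continuous homomorphism $p:\Sigma\to\G$ is a \emph{fibration} if $\sigma\mapsto(r(\sigma),p(\sigma))$ is an open surjection onto $\{(x,\gamma)\in\Sigma^{(0)}\times\G:p(x)=r(\gamma)\}$. Put $X=\G^{(0)}$, $\A=p^{-1}(X)$ and $A(u)=p^{-1}(u)$. We fix Haar systems $\alpha$ on $\G$ and $\beta$ on $\A$.

Choose $\tau$ with $r(\tau)=x$ and $p(\tau)=\gamma$. The measure $m^{x,\gamma}=\tau\beta^{s(\tau)}$ does not depend on this choice, and by openness it depends continuously on $(x,\gamma)$. We have $\sigma m^{s(\sigma),\gamma}=m^{r(\sigma),p(\sigma)\gamma}$. We give $\Sigma$ the Haar system
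\begin{equation}\label{eq:haar}
\lambda^x=\int_\G m^{x,\gamma}\,d\alpha^{p(x)}(\gamma).
\end{equation}

\subsection{Twisted crossed products}\label{sec:tw}

In the setting of \cite[\S2]{IKRSW}, $\Sigma$ has a Haar system and $\A$ is a closed normal subgroup bundle which contains $X=\Sigma^{(0)}$ and has a Haar system. Then $\Sigma\to\G=\Sigma/\A$ is a fibration, and the given Haar system has the form \eqref{eq:haar} by \cite[Lemma~2.6]{IKRSW}. Define $\delta$ by $\sigma\beta^{s(\sigma)}\sigma^{-1}=\delta(\sigma)\beta^{r(\sigma)}$. The bundle $\E$ of the algebras $C^*(A(u))$ carries a continuous action $\vartheta$ of $\Sigma$ and a twisting map $\kappa$, given by
\[
\vartheta_\sigma(h)(a)=\delta(\sigma)h(\sigma^{-1}a\sigma),\qquad
(\kappa(b)h)(a)=\delta(b)^{1/2}h(b^{-1}a).
\]
The twisted crossed products are the $C^*$-algebras of a Fell bundle $\BB(\E,\vartheta,\kappa)$ over $\G$. Its elements are the classes $[\sigma,e]=[a\sigma,e\kappa(a)^*]$ with $e\in E(r(\sigma))$, and its operations are
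\[
[\sigma,e][\tau,e']=[\sigma\tau,e\vartheta_\sigma(e')],\qquad
[\sigma,e]^*=[\sigma^{-1},\vartheta_\sigma^{-1}(e^*)].
\]

\section{Reduced $C^*$-algebras of extensions}\label{sec:main}

Fix a fibration $p:\Sigma\to\G$ and a Fell bundle $\BB$ over $\Sigma$. For $\gamma\in\G$ put $\Sc(\gamma)=\Gamma_c(p^{-1}(\gamma);\BB)$, and let $f_\gamma\in\Sc(\gamma)$ denote the restriction of $f\in\Gamma_c(\Sigma;\BB)$. By (B1) every element of $\Sc(\gamma)$ is such a restriction. For $c\in\Sc(\gamma)$ and $d\in\Sc(\eta)$ with $s(\gamma)=r(\eta)$, define $cd\in\Sc(\gamma\eta)$ and $c^*\in\Sc(\gamma^{-1})$ by
\begin{equation}\label{eq:ops}
cd(\sigma)=\int c(\tau)d(\tau^{-1}\sigma)\,dm^{r(\sigma),\gamma}(\tau),\qquad
c^*(\sigma)=c(\sigma^{-1})^*.
\end{equation}
Equivariance of the measures shows that the product is associative and that $(cd)^*=d^*c^*$. For $u\in X$, the space $\Sc(u)$ is the convolution algebra of $\BB$ over $A(u)$. For $g\in\Gamma_c(\A;\BB)$ we also put
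\[
f\cdot g(\sigma)=\int f(\sigma a)g(a^{-1})\,d\beta^{s(\sigma)}(a),
\quad\text{so that}\quad (f\cdot g)_\gamma=f_\gamma g_{s(\gamma)}.
\]

\begin{lemma}\label{lem:dense}
In the inductive-limit topology, the products $cd$ span a dense subspace of $\Sc(\gamma\eta)$, and the products $f\cdot g$ span a dense subspace of $\Gamma_c(\Sigma;\BB)$.
\end{lemma}

\begin{proof}
Let $Z$ be the space of composable pairs in $p^{-1}(\gamma)\times p^{-1}(\eta)$, and pull $\BB$ back to $Z$ by multiplication. By saturation and (B2), the sections $(\tau,\tau')\mapsto c(\tau)d(\tau')$ span a dense subspace. Integration along the fibres of multiplication, as in \eqref{eq:ops}, is continuous. It is also onto: $h\in\Sc(\gamma\eta)$ is the integral of $\phi(\tau,\tau')h(\tau\tau')$ for any $\phi\in C_c(Z)$ whose fibre integrals equal $1$ on $\supp h$. The second assertion follows in the same way from the composable pairs in $\Sigma\times\A$.
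\end{proof}

For $c\in\Sc(\gamma)$ set $\|c\|_r=\|c^*c\|^{1/2}$, the norm on the right being that of $\csr(A(s(\gamma));\BB)$.

\begin{lemma}\label{lem:norm}
The element $c^*c$ is positive in $\csr(A(s(\gamma));\BB)$. The function $\|\cdot\|_r$ is a norm, with $\|c^*\|_r=\|c\|_r$ and $\|cd\|_r\le\|c\|_r\|d\|_r$. For each compact $K\subset\Sigma$ there is a constant $b_K$, independent of $\gamma$, such that $\|c\|_r\le b_K\|c\|_\infty$ whenever $\supp c\subset K$.
\end{lemma}

\begin{proof}
Let $\zeta\in\G$ and $x\in\Sigma^{(0)}$ with $p(x)=s(\zeta)$. Let $\Hm(\zeta,x)$ be the Hilbert $B(x)$-module of $L^2$-sections over $p^{-1}(\zeta)\cap\Sigma_x$, for the image of $m^{x,\zeta^{-1}}$ under inversion. If $r(\zeta)=s(\gamma)$, then $c$ acts as the integral operator $\Hm(\zeta,x)\to\Hm(\gamma\zeta,x)$ with kernel $c(\sigma\tau^{-1})$. This respects products and adjoints, and the Schur test bounds the operator by $b_K\|c\|_\infty$.

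The modules with $\zeta=s(\gamma)$ carry the regular representations of $A(s(\gamma))$. Hence $c^*c\ge0$, and $\|c\|_r$ is the supremum of the norms of $c$ on these modules. For general $\zeta$ choose $\tau\in p^{-1}(\zeta)\cap\Sigma_x$. By saturation, the formula
\begin{equation}\label{eq:shift}
\xi\otimes b\longmapsto\bigl(\sigma\mapsto\xi(\sigma\tau^{-1})b\bigr)
\end{equation}
defines unitaries $\Hm(\eta,r(\tau))\otimes B(\tau)\to\Hm(\eta\zeta,x)$, and these intertwine $c\otimes1$ with $c$. So $\|c\|_r$ is also the supremum over all $(\zeta,x)$. The remaining assertions follow.
\end{proof}

The functions $\gamma\mapsto\|f_\gamma\|_r$ need not be upper semicontinuous (Example~\ref{ex:hls}). The next lemma lets us replace them by their upper envelopes without losing the algebraic structure.

\begin{lemma}\label{lem:cont}
Let $f,g,h\in\Gamma_c(\Sigma;\BB)$. Then $\gamma\mapsto\|f_\gamma\|_\infty$ is upper semicontinuous. If $(\gamma_i,\eta_i)\to(\gamma,\eta)$ in $\G^{(2)}$ and $h_{\gamma\eta}=f_\gamma g_\eta$, then the sections $f_{\gamma_i}g_{\eta_i}-h_{\gamma_i\eta_i}$ are supported in a fixed compact set and tend uniformly to $0$.
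\end{lemma}

\begin{proof}
The supports lie in $K=(\supp f)(\supp g)\cup\supp h$. The map
\[
(\gamma',\sigma)\longmapsto\int f(\tau)g(\tau^{-1}\sigma)\,dm^{r(\sigma),\gamma'}(\tau)-h(\sigma)
\]
is continuous, so its norm is upper semicontinuous. It vanishes on $\{\gamma\}\times p^{-1}(\gamma\eta)$. Since $\G$ is Hausdorff, points $\sigma_i\in K\cap p^{-1}(\gamma_i\eta_i)$ can accumulate only in $p^{-1}(\gamma\eta)$. This proves the second assertion, and the same compactness argument proves the first.
\end{proof}

For $c\in\Sc(\gamma)$ choose $f$ with $f_\gamma=c$, and define
\begin{equation}\label{eq:e}
\|c\|_e=\limsup_{\eta\to\gamma}\|f_\eta\|_r .
\end{equation}
By Lemmas~\ref{lem:norm} and~\ref{lem:cont} the right side vanishes if $f_\gamma=0$. So $\|\cdot\|_e$ is a well-defined norm, and it dominates $\|\cdot\|_r$. The notation follows Christensen and Neshveyev \cite{CN}, who studied such norms on isotropy groups of \'etale groupoids. If $K$ is a compact neighbourhood of $\supp c$, we may take $f$ supported in $K$, and the same lemmas give
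\begin{equation}\label{eq:bound}
\|c\|_e\le b_K\|c\|_\infty .
\end{equation}
Let $F(\gamma)$ be the completion of $\Sc(\gamma)$ for $\|\cdot\|_e$, and put $j(f)(\gamma)=f_\gamma$. By (B3) the spaces $F(\gamma)$ form a Banach bundle $\FF$ over $\G$ in which each $j(f)$ is continuous.

\begin{prop}\label{prop:fell}
The operations \eqref{eq:ops} make $\FF$ a Fell bundle, and $\Gamma_0(X;\FF)=\csr(\A;\BB)$.
\end{prop}

\begin{proof}
The algebra $D=\csr(\A;\BB)$ is a $C_0(X)$-algebra. Writing $g_v$ for the image of $g\in D$ in $\csr(A(v);\BB)$, we have $\|g\|=\sup_v\|g_v\|_r$. Hence the norm of $g$ in the fibre $D(u)$ is
\begin{equation}\label{eq:fibre}
\inf\{\|\phi g\|:\phi\in C_c(X),\ \phi(u)=1\}=\limsup_{v\to u}\|g_v\|_r .
\end{equation}
In particular, $\Sc(u)$ is a dense $*$-subalgebra of $D(u)$.

Let $c=f_\gamma$ and $u=s(\gamma)$, and choose a self-adjoint $h$ with $h_u=c^*c$. By Lemma~\ref{lem:cont},
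\[
\|f_\eta^*f_\eta-h_{s(\eta)}\|_r\to0\qquad(\eta\to\gamma).
\]
As $s$ is continuous and open, it maps a neighbourhood base at $\gamma$ onto one at $u$. Thus \eqref{eq:e} and \eqref{eq:fibre} give $\|c\|_e^2=\|c^*c\|_{D(u)}$. Moreover $f_\eta^*f_\eta\ge0$, so the negative part of $h_v$ tends to $0$ in norm as $v\to u$. Applying \eqref{eq:fibre} to the negative part of $h|_\A$ shows that $c^*c\ge0$ in $D(u)$. Taking $\gamma=u$, we also see that $F(u)=D(u)$. Hence $\Gamma_0(X;\FF)=D$.

The involution is isometric because inversion is a homeomorphism of $\G$. Now suppose that $h_{\gamma\eta}=f_\gamma g_\eta$, and choose $\zeta_i\to\gamma\eta$ with $\|h_{\zeta_i}\|_r\to\|h_{\gamma\eta}\|_e$. Since $r$ is open, after passing to a subsequence there are $\gamma_i\to\gamma$ with $r(\gamma_i)=r(\zeta_i)$. Then $\eta_i=\gamma_i^{-1}\zeta_i\to\eta$, and Lemmas~\ref{lem:norm} and~\ref{lem:cont} give
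\[
\|f_\gamma g_\eta\|_e=\lim_i\|f_{\gamma_i}g_{\eta_i}\|_r\le\|f_\gamma\|_e\|g_\eta\|_e .
\]
So the operations extend to $\FF$.

By Lemma~\ref{lem:cont} and \eqref{eq:bound}, the map $(\gamma,\eta)\mapsto f_\gamma g_\eta$ is continuous into $\FF$. So is $\gamma\mapsto f_\gamma^*=(f^*)_{\gamma^{-1}}$. Since the $j(f)$ have dense values, (B3) shows that the operations are continuous. Saturation follows from Lemma~\ref{lem:dense} and \eqref{eq:bound}.
\end{proof}

By a \emph{completion of $\Sc$} we mean a Fell bundle over $\G$ whose fibres are Hausdorff completions of the $\Sc(\gamma)$, whose operations are induced by \eqref{eq:ops}, and in which every $j(f)$ is continuous.

\begin{thm}\label{thm:main}
For every fibration $p:\Sigma\to\G$ with Haar systems as above and every Fell bundle $\BB$ over $\Sigma$, the map $j$ extends to an isomorphism
\[
\csr(\Sigma;\BB)\cong\csr(\G;\FF).
\]
Moreover, $\FF$ is the only completion of $\Sc$ with this property.
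\end{thm}

\begin{proof}
Clearly $j$ preserves adjoints. By \eqref{eq:haar},
\[
(f*g)_\zeta=\int f_\gamma g_{\gamma^{-1}\zeta}\,d\alpha^{r(\zeta)}(\gamma)
\]
pointwise on $p^{-1}(\zeta)$. By Lemma~\ref{lem:cont} the integrand is a continuous compactly supported function into the Banach space of sections supported in a fixed compact set. By \eqref{eq:bound} the identity therefore holds in $F(\zeta)$, so $j$ is multiplicative. Its range is dense by (B2).

We compare norms by induction in stages, as in \cite{IKRSW}. For $f,f'\in\Gamma_c(\Sigma;\BB)$ and $g,g'\in\Gamma_c(\A;\BB)$, the last formula gives
\[
\bigl((f\cdot g)^**(f'\cdot g')\bigr)_u=g_u^*\,(f^**f')_u\,g'_u
=g_u^*\,\langle j(f),j(f')\rangle(u)\,g'_u .
\]
Restricting to $\Sigma^{(0)}$, we see that $j(f)\otimes g\mapsto f\cdot g$ preserves inner products. By Lemma~\ref{lem:dense} it extends to a unitary
\[
\Hm(\FF)\otimes_D\Hm(\BB|_\A)\longrightarrow\Hm(\BB),
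\]
which intertwines $j(f)\otimes1$ with convolution by $f$. By Proposition~\ref{prop:fell} the coefficient algebra $D$ of $\Hm(\FF)$ is $\csr(\A;\BB)$, and this acts faithfully on $\Hm(\BB|_\A)$. Hence $\|j(f)\|_r=\|j(f)\otimes1\|=\|f\|_r$.

Let $\FF'$ be any completion for which $j$ extends to an isomorphism. The algebra $D'=\Gamma_0(X;\FF')$ embeds in the multiplier algebra of $\csr(\G;\FF')$, and $j(f)g=j(f\cdot g)$ for $g\in\Gamma_c(\A;\BB)$. So
\[
\|g\|_{D'}=\sup\{\|f\cdot g\|_r:\|f\|_r\le1\},
\]
which does not depend on $\FF'$. The left side of \eqref{eq:fibre} now determines the norms on the unit fibres, and the $C^*$-identity determines the others. By (B3), $\FF'=\FF$.
\end{proof}

We return to the setting of Section~\ref{sec:tw}. Let $\E_r$ be the $C^*$-bundle of the $C_0(X)$-algebra $\csr(\A)$.

\begin{thm}\label{thm:green}
Let $\Sigma$ be a groupoid with a Haar system, and let $\A$ be any closed wide normal subgroup bundle with a Haar system.
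\begin{enumerate}
\item[(a)] The pair $(\vartheta,\kappa)$ descends to a twisted action $(\vartheta_r,\kappa_r)$ on $\E_r$, and the formula $j(f)(\sigma)(a)=\delta(\sigma)^{1/2}f(a\sigma)$ defines an isomorphism
\[
\csr(\Sigma)\cong\csr(\G,\Sigma,\E_r,\kappa_r).
\]
\item[(b)] The same formula defines an isomorphism $\csr(\Sigma)\cong\csr(\G,\Sigma,\E,\kappa)$ if and only if $C^*(\A)=\csr(\A)$.
\item[(c)] We have $E_r(u)=\csr(A(u))$ if and only if $v\mapsto\|g_v\|_r$ is continuous at $u$ for every $g\in C_c(\A)$. This holds when $A(u)$ is amenable, and it holds for all $u$ in a comeagre set.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\BB$ be the trivial line bundle, so that $\FF|_X=\E_r$. The formula $J_\sigma c(a)=\delta(\sigma)^{1/2}c(a\sigma)$ defines a bijection $J_\sigma:\Sc(p(\sigma))\to C_c(A(r(\sigma)))$. The definition of $\delta$ gives
\begin{gather*}
J_{a\sigma}c=(J_\sigma c)\kappa(a)^*,\qquad
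J_{\sigma\tau}(cd)=J_\sigma c*\vartheta_\sigma(J_\tau d),\\
J_{\sigma^{-1}}(c^*)=\vartheta_\sigma^{-1}\bigl((J_\sigma c)^*\bigr).
\end{gather*}
So $c\mapsto[\sigma,J_\sigma c]$ exhibits $\BB(\E,\vartheta,\kappa)$ as a completion of $\Sc$, and it identifies the two maps called $j$.

If $h=J_\sigma c$, then $cc^*=h*h^*$ and $c^*c=\vartheta_\sigma^{-1}(h^**h)$. By Proposition~\ref{prop:fell},
\[
\|h\|_e=\|c\|_e=\|\vartheta_\sigma^{-1}(h)\|_e .
\]
Thus $\vartheta_\sigma$ descends to an isomorphism $E_r(s(\sigma))\to E_r(r(\sigma))$. The multipliers $\kappa(a)$ descend to any quotient. The descended actions are isometric, and they are continuous along the sections coming from $C_c(\A)$ because $\E\to\E_r$ is continuous. So they are continuous by (B3). The map $c\mapsto[\sigma,J_\sigma c]$ now extends to a fibrewise isometric bijection $\FF\to\BB(\E_r,\vartheta_r,\kappa_r)$, which is an isomorphism of Fell bundles by (B3). Theorem~\ref{thm:main} gives (a). Its uniqueness assertion shows that the isomorphism in (b) holds exactly when $\E=\E_r$.

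For (c), note that $v\mapsto\|g_v\|_r$ is lower semicontinuous. Indeed, it is the supremum of the continuous functions $|\langle\xi,g*\xi'\rangle|$ over $\xi,\xi'$ in the unit ball of $\Hm(\BB|_\A)$. The equivalence then follows from \eqref{eq:fibre}. A semicontinuous function is continuous on a comeagre set, and $\csr(\A)$ is separable. Finally, $E_r(u)$ lies between $C^*(A(u))$ and $\csr(A(u))$, which agree when $A(u)$ is amenable.
\end{proof}

\section{The reductive case}\label{sec:red}

We now identify the coefficient algebra at certain non-amenable fibres. Let $\A\to X$ be a group bundle with a Haar system $\beta$, and suppose that $G=A(u)$ is totally disconnected. Fix a sequence $v_n\to u$ and a free ultrafilter $\omega$ on $\mathbf N$, and put $G_n=A(v_n)$. Limits in $n$ are taken along $\omega$, and ``for most $n$'' means for a set of $n$ belonging to $\omega$.

\subsection{Limits of subgroups}

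Call a sequence $g_n\in G_n$ \emph{bounded} if most of its terms lie in a compact subset of $\A$. Taking limits is a homomorphism from the group of bounded sequences to $G$. It is onto because $\A\to X$ is open.

For each compact open $U\subset G$ choose a real $\phi\in C_c(\A)$ extending the characteristic function of $U$, and put $U_n=\{g\in G_n:\phi(g)\ge\frac12\}$. For most $n$ the function $\phi$ omits the value $\frac12$ on $G_n$, so $U_n$ is compact and open. Furthermore,
\begin{equation}\label{eq:transfer}
g_n\in U_n\text{ for most }n\iff(g_n)\text{ is bounded and }\lim g_n\in U.
\end{equation}
Testing on sequences, we see that for most $n$ the assignment $U\mapsto U_n$ respects any finitely many given inclusions, intersections, differences, products and inverses. It also turns translation by $\lim g_n$ into translation by $g_n$. In particular it takes compact open subgroups to compact open subgroups.

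For subgroups $H_n\subset G_n$, let $\lim H_n$ be the group of limits of bounded sequences $h_n\in H_n$. By \eqref{eq:transfer}, it meets $U$ if and only if $H_n$ meets $U_n$ for most $n$. A diagonal argument shows that it is closed. If $K$ is a compact open subgroup, then $\lim(H_n\cap K_n)=(\lim H_n)\cap K$.

The next proof adapts the passage from property~A to operator norm localization; compare \cite{Sak}.

\begin{prop}\label{prop:crit}
Suppose there are subgroups $P_n\subset G_n$ such that $Q=\lim P_n$ is amenable and $G/Q$ is compact. Then $\lim\|f_{v_n}\|_r\le\|f_u\|_r$ for every Fell bundle $\BB$ over $\A$ and every $f\in\Gamma_c(\A;\BB)$.
\end{prop}

\begin{proof}
Choose a compact open subgroup $K$ and a compact open set $U=KU\ni e$ with $G=UQ$. Choose a symmetric compact open set $V$ containing $K$ and $G\cap\supp f$. For most $n$ we have $\supp f_{v_n}\subset V_n$ and $V_nU_n\subset U_nP_n$, by \eqref{eq:transfer}. Hence the group $G_n'$ generated by $V_n$ lies in $U_nP_n$.

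Choosing coset representatives gives a left $G_n'$-equivariant map $a\mapsto a'$ from $G_n$ to $G_n'$. It likewise gives a left $K_n$-equivariant, and hence continuous, map $c:G_n\to U_n$ with $a'\in c(a)P_n$. Then
\[
c(da)^{-1}d\,c(a)\in P_n\cap U_n^{-1}V_nU_n\qquad(d\in V_n,\ a\in G_n).
\]

Let $\eps>0$. As $Q$ is amenable, there is a nonnegative $\zeta\in C_c(G)$ with $\|\zeta\|_2=1$ which is moved by less than $\eps$ under left translation by $Q\cap U^{-1}VU$. Extend it to a nonnegative function in $C_c(\A)$ having norm $1$ on the fibres near $u$. For most $n$, the same estimate holds on $G_n$ for $P_n\cap U_n^{-1}V_nU_n$. For $x,a\in G_n$ put $\phi_x(a)=\zeta(c(a)^{-1}ax)$. Then
\begin{equation}\label{eq:pu}
\int\phi_x(a)^2\,d\beta^{v_n}(x)=1,\qquad
\int|\phi_x(da)-\phi_x(a)|^2\,d\beta^{v_n}(x)\le\eps^2
\end{equation}
for all $d\in V_n$. There is $\chi\in C_c(\A)$, independent of $n$, with $0\le\chi\le1$ and $\chi(ax)=1$ whenever $\phi_x(a)\ne0$.

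Let $T_v$ be the operator with kernel $f(ab^{-1})$ on the module $\Hm(v,v)$ of Lemma~\ref{lem:norm}, so that $\|T_v\|=\|f_v\|_r$. Let $T'$ be the operator on $\Hm(v_n,v_n)$ with kernel $f(ab^{-1})\int\phi_x(a)\phi_x(b)\,d\beta^{v_n}(x)$. By \eqref{eq:pu} and the Schur test, $\|T_{v_n}-T'\|\le\eps^2\|f\|_I$. On the other hand,
\[
\langle\xi',T'\xi\rangle=\int\bigl\langle\phi_x\xi',\,T_{v_n}\chi(\cdot\,x)\phi_x\xi\bigr\rangle\,d\beta^{v_n}(x).
\]
So \eqref{eq:pu} and the Cauchy--Schwarz inequality give $\|T'\|\le\sup_x\|T_{v_n}\chi(\cdot\,x)\|$. By \eqref{eq:shift} with $\tau=x^{-1}$, this is at most $\|T_{v_n}\chi\|$.

Finally, $v\mapsto\|T_v\chi\|$ is upper semicontinuous. Indeed, the kernel $f(ab^{-1})\chi(b)$ is continuous and compactly supported. By (B2) and the Schur test, we may replace it by a finite sum $\sum_i\xi_i(a)\eta_i(b)^*$ with an error that is uniformly small in $v$. The norm of the resulting operator is that of the matrix $(\langle\xi_i,\xi_l\rangle)^{1/2}(\langle\eta_i,\eta_l\rangle)^{1/2}$ at $v$, and this is upper semicontinuous. Therefore
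\[
\lim\|T_{v_n}\|\le\|T_u\chi\|+\eps^2\|f\|_I\le\|T_u\|+\eps^2\|f\|_I .\qedhere
\]
\end{proof}

\subsection{A generation lemma}

From now on $G=\mathbf G(k)$, where $\mathbf G$ is a connected reductive group over a non-archimedean local field $k$. We recall some structure theory \cite{Bor,Rnd}. Let $S$ be the group of $k$-points of a maximal split torus, and let $M$ be its centralizer. Let $P=MN$ and $\bar P=M\bN$ be opposite minimal parabolic subgroups. The quotients $G/P$ and $M/S$ are compact, so $P$ is amenable and $SN$ is cocompact. Multiplication $\bN\times M\times N\to G$ is injective. Open subgroups of $S$ and $N$ are Zariski dense in the corresponding algebraic groups. We may assume $N\ne\{e\}$, since otherwise Proposition~\ref{prop:crit} applies with $P_n=G_n$.

Fix $t\in S$ on which every root of $N$ has absolute value less than $1$, and put $\psi(g)=tgt^{-1}$. Then $\psi$ fixes $M$ pointwise and contracts $N$, while $\psi^{-1}$ contracts $\bN$. For a subgroup $K$ write $M_K=M\cap K$, and similarly $N_K$ and $\bN_K$. Call a compact open subgroup $K$ \emph{good} if
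\[
K=\bN_KM_KN_K,\qquad\psi(N_K)\subset N_K,\qquad\psi^{-1}(\bN_K)\subset\bN_K .
\]
By the Iwahori factorization theorem, good subgroups form a neighbourhood base at $e$ \cite[\S V.5]{Rnd}. For good $K$ we have
\[
K_+:=\bigcap_{i\ge0}\psi^i(K)=\bN_KM_K,\qquad
K_-:=\bigcap_{i\ge0}\psi^{-i}(K)=M_KN_K ,
\]
and these are $K\cap\bar P$ and $K\cap P$, respectively.

\begin{lemma}\label{lem:gen}
Let $K$ be good. Every sufficiently small good $L\subset K$ has the following property: if $H$ is a closed subgroup of $K_+$ and $K_+\subset HL$, then $K_+=HM_L$.
\end{lemma}

\begin{proof}
The group $\bar P$ acts analytically on $\bN$ by $(xm)\cdot y=xmym^{-1}$. Use a chart to identify a neighbourhood of $e$ in $\bN$ with a neighbourhood of $0$ in $k^d$, with the maximum norm. Choose $z\in S\cap K$ on which no root takes the value $1$. We take $z$ so close to $e$ that its derivative $\Lambda$ at $0$ satisfies $\|\Lambda-1\|<1$. Then $\Lambda-1$ is invertible. Put $R=\|(\Lambda-1)^{-1}\|>1$ and fix $0<\eps<1/R$.

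By analyticity there are a ball $Y\subset\bN_K$ about $0$ and an identity neighbourhood $\Omega\subset\bar P$ such that, for $g\in\Omega$, the maps
\begin{equation}\label{eq:lip}
y\mapsto g\cdot y-y\qquad\text{and}\qquad y\mapsto zg\cdot y-\Lambda y
\end{equation}
are $\eps$-Lipschitz on $Y$. By the ultrametric inequality, each of $g$ and $zg$ is an isometry of $Y$ onto itself as soon as it sends $0$ into $Y$. Shrink $Y$, and then take $L$ small, so that $YM_L\subset\Omega$ and $\bN_L$ lies in the ball of radius $\rho_0/R$, where $\rho_0$ is the radius of $Y$.

Let $H$ be as in the statement. Then $H$ meets $x\bN_LM_L$ for every $x\in K_+$. The stabilizer of $Y$ in $H\cap\bN M_L$ is the compact group $\Delta=H\cap YM_L$. Say that $\Delta$ is \emph{$\rho$-transitive} if it permutes the closed balls of radius $\rho$ in $Y$ transitively. Letting $x$ range over $Y$ shows that $\Delta$ is $\rho_0/R$-transitive.

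Taking $x=z$ gives an element $h\in H\cap z\bN_LM_L$. It satisfies $|h\cdot0|\le\rho_0/R$, so it preserves $Y$. As $z$ is central in $M$, the element $h$ normalizes $\Delta$. The map $y\mapsto-(\Lambda-1)^{-1}(h\cdot y-\Lambda y)$ is a contraction of $Y$ into itself, and its fixed point is fixed by $h$. For the next paragraph we move the origin of the chart to this point. This changes neither $Y$ nor the Lipschitz estimates.

Suppose that $\Delta$ is $\rho$-transitive with $\rho\le\rho_0/R$, and let $|x|\le\rho$. Then $(\Lambda-1)^{-1}x\in Y$, so there is $g\in\Delta$ for which $w=g\cdot0$ is within $\rho$ of $(\Lambda-1)^{-1}x$. In particular $|w|\le R\rho$. Apply $g^{-1},h^{-1},g,h$ in turn to $0$. By \eqref{eq:lip}, and up to errors of at most $\eps|w|$, we obtain
\[
-w,\qquad-\Lambda^{-1}w,\qquad w-\Lambda^{-1}w,\qquad(\Lambda-1)w .
\]
Hence $hgh^{-1}g^{-1}\in\Delta$ sends $0$ to within $q\rho$ of $x$, where $q=\max(\|\Lambda-1\|,\eps R)<1$. It follows that $\Delta$ is $q\rho$-transitive.

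By induction and compactness, $\Delta$ is transitive on $Y$. Thus $Y\subset HM_L$, and $K_+=H\bN_LM_L\subset HYM_L=HM_L$.
\end{proof}

\subsection{Persistence of the parabolic subgroup}

Choose $t_n\in G_n$ with limit $t$, and let $\psi_n$ be conjugation by $t_n$. For good $K$ put
\[
K_{n,\pm}=\bigcap_{i\ge0}\psi_n^{\pm i}(K_n),\qquad K_{n,0}=K_{n,+}\cap K_{n,-}.
\]
These intersections are infinite, so \eqref{eq:transfer} alone does not determine their limits. The next three lemmas show in effect that $K_n$ is tidy for $t_n$ in the sense of Willis \cite{Wls}.

\begin{lemma}\label{lem:pm}
If $K$ is good, then $\lim K_{n,\pm}=K_\pm$.
\end{lemma}

\begin{proof}
By symmetry we consider $K_+$. Put $K_n^{(i)}=\bigcap_{l=0}^i\psi_n^l(K_n)$. For fixed $i$ these groups have limit $\bigcap_{l=0}^i\psi^l(K)$. Hence $\lim K_{n,+}\subset K_+$, and also $\lim K_n^{(i_n)}\subset K_+$ whenever $\lim i_n=\infty$.

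Let $L$ be as in Lemma~\ref{lem:gen}. Call a subgroup of $G_n$ \emph{full} if it meets $(xL)_n$ for each of the finitely many cosets $xL$ with $x\in K_+$. For fixed $i$, the group $K_n^{(i)}$ is full for most $n$. Suppose that for most $n$ some $K_n^{(i)}$ is not full, and let $i_n+1$ be the first such index. Then $\lim i_n=\infty$, so $H=\lim K_n^{(i_n)}$ satisfies $H\subset K_+\subset HL$. By Lemma~\ref{lem:gen}, $K_+=HM_L$.

Since $K_+\subset\psi(K_+)$ and $\psi$ fixes $M_L$, it follows that $K_+\subset(K\cap\psi(H))M_L$. But $K\cap\psi(H)=\lim K_n^{(i_n+1)}$. So $K_n^{(i_n+1)}$ is full for most $n$, which is a contradiction.

Thus for most $n$ all the $K_n^{(i)}$ are full, and by compactness so is $K_{n,+}$. As $L$ is arbitrarily small, the closed group $\lim K_{n,+}$ equals $K_+$.
\end{proof}

The following shadowing argument is familiar from the theory of tidy subgroups; compare \cite{CRW}.

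\begin{lemma}\label{lem:shadow}
Let $K$ be good. For most $n$ the following holds. If $g_0\in K_n$ and $g_{i+1}\in K_nt_nK_ng_i$ for all $i\ge0$, then there is $y\in K_{n,+}$ with $K_ng_i=K_nt_n^iy$ for all $i\ge0$.
\end{lemma}

\begin{proof}
We have $K=K_-K_+=(K\cap\psi^{-1}(K))K_+$. By Lemma~\ref{lem:pm}, for most $n$ we get $K_n=(K_n\cap\psi_n^{-1}(K_n))K_{n,+}$, and so $K_nt_nK_n=K_nt_nK_{n,+}$.

The element $y=e$ works for $i=0$. If $y$ works for all $i\le l$, then
\[
g_{l+1}\in K_nt_nK_{n,+}t_n^ly=K_nt_n^{l+1}\psi_n^{-l}(K_{n,+})y .
\]
Multiplying $y$ on the left by an element of $\psi_n^{-l}(K_{n,+})$ does not change $K_nt_n^iy$ for $i\le l$. So some element of $K_{n,+}$ works for all $i\le l+1$. Compactness finishes the proof.
\end{proof}

Fix a good $K$, and let
\[
J_n=\bigcup_{l\ge0}\psi_n^{-l}(K_{n,-})=\{g\in G_n:t_n^igt_n^{-i}\in K_n\text{ for all large }i\}.
\]

\begin{lemma}\label{lem:below}
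For most $n$ we have $J_n\cap K_n=K_{n,-}$.
\end{lemma}

\begin{proof}
We first show that $\lim K_{n,0}=M_K$. The inclusion $\subset$ follows from Lemma~\ref{lem:pm}. Let $m\in M_K$, let $L\subset K$ be good, and choose $h_n\in K_{n,+}$ with limit $m$. As $m$ commutes with $t$, we have $h_n^{-1}t_nh_n\in t_nL_n$ for most $n$. Apply Lemma~\ref{lem:shadow} to $L$ and $g_i=h_n^{-1}t_n^ih_n$. It gives $y_n\in L_{n,+}$ with $\psi_n^i(h_ny_n^{-1})\in h_nL_n\subset K_n$ for all $i\ge0$. So $h_ny_n^{-1}\in K_{n,0}$, and its limit lies in $mL$. Since $L$ is arbitrary, $m\in\lim K_{n,0}$.

Now suppose that for most $n$ there is $g\in(J_n\cap K_n)\setminus K_{n,-}$. Lemma~\ref{lem:shadow} with $g_i=t_n^ig$ gives $y\in K_{n,+}$ with $gy^{-1}\in K_{n,-}$. Then $y\in J_n\setminus K_{n,0}$. So there is a least $l\ge1$, depending on $n$, for which
\[
W_n=K_{n,+}\cap\psi_n^{-l}(K_{n,-})
\]
is strictly larger than $K_{n,0}$. If $w\in W_n$ and $\psi_n(w)\in K_n$, then $\psi_n(w)\in K_{n,0}$ by minimality of $l$. Therefore $W_n\cap\psi_n^{-1}(K_n)=K_{n,0}$, and $W_n$ meets $K_n\setminus\psi_n^{-1}(K_n)$.

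Hence $W=\lim W_n$ satisfies $M_K\subsetneq W\subset\bN_KM_K$ and $W\cap\psi^{-1}(K)=M_K$. It follows that $W\cap\bN$ is a nontrivial finite group normalized by $M_K$. It is then centralized by an open subgroup of $S$, so by Zariski density it lies in $M$. This contradicts $M\cap\bN=\{e\}$.
\end{proof}

\begin{prop}\label{prop:par}
If $P_n$ is the normalizer of $J_n$ in $G_n$, then $SN\subset\lim P_n\subset P$.
\end{prop}

\begin{proof}
Put $J=\lim J_n$ and $Q=\lim P_n$. Then $Q$ contains and normalizes $J$. By Lemma~\ref{lem:pm}, $J$ contains $\bigcup_l\psi^{-l}(K_-)=M_KN$. By Lemma~\ref{lem:below}, $J\cap K=K_-\subset P$. So any $g\in Q$ conjugates an open subgroup of $N$ into $P$, and by Zariski density $gNg^{-1}\subset P$. The Weyl group element in the Bruhat decomposition of $g$ therefore preserves the positive roots. Hence $g\in P$, and $N\subset Q\subset P$.

It remains to show that each $a\in S$ lies in $Q$. Choose $a_n$ with limit $a$. Put $t_n'=a_nt_na_n^{-1}$, which has limit $t$, and put $K_n'=a_nK_na_n^{-1}$. For a subgroup $C\subset G_n$, let $J'(C)$ be the group of those $g$ with $(t_n')^ig(t_n')^{-i}\in C$ for all large $i$. Thus $a_nJ_na_n^{-1}=J'(K_n')$.

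For both $K$ and $aKa^{-1}$, the intersection of the images under all $\psi^l$, $l\in\mathbf Z$, is $M_K$. By compactness there is $l_0$ such that, for each of these two groups, the intersection over $|l|\le l_0$ lies in the other. For most $n$ the same holds for $K_n$, $K_n'$ and conjugation by $t_n'$. Hence $J'(K_n')=J'(K_n)$.

Lemma~\ref{lem:shadow} with $g_i=(t_n')^i$ gives $y_n\in K_n$ with $K_n(t_n')^i=K_nt_n^iy_n$ for all $i\ge0$. So $J'(K_n)=y_n^{-1}J_ny_n$, and therefore $y_na_n\in P_n$. With $y=\lim y_n$ we get $ya\in Q\subset P$. Then $y\in K\cap P=K_-\subset Q$, and so $a\in Q$.
\end{proof}

\begin{thm}\label{thm:red}
Let $\A$ be a group bundle with a Haar system. Suppose that $A(u)\cong\mathbf G(k)$ for a connected reductive group $\mathbf G$ over a non-archimedean local field $k$. Then for every Fell bundle $\BB$ over $\A$, the fibre of $\csr(\A;\BB)$ at $u$ is $\csr(A(u);\BB)$.

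In particular, suppose that in Theorem~\ref{thm:green} every fibre of $\A$ is either amenable or of this form. Then the algebras $\csr(A(v))$ form a continuous $C^*$-bundle, and $\csr(\Sigma)$ is its reduced twisted crossed product by $\Sigma/\A$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:par}, the closed group $\lim P_n$ is amenable and cocompact. Since the sequence $v_n\to u$ was arbitrary, Proposition~\ref{prop:crit} gives $\limsup_{v\to u}\|f_v\|_r=\|f_u\|_r$ for every $f\in\Gamma_c(\A;\BB)$. Now apply \eqref{eq:fibre} and Theorem~\ref{thm:green}.
\end{proof}

\section{Examples and applications}\label{sec:ex}

\subsection{Exotic coefficients}

\begin{example}\label{ex:hls}
Let $\Gamma$ be a countable group with a decreasing sequence of finite-index normal subgroups $\Gamma_n$ with trivial intersection. Higson, Lafforgue and Skandalis \cite{HLS} form an \'etale group bundle $\A$ over $\mathbf N\cup\{\infty\}$ with fibres $\Gamma/\Gamma_n$ and $\Gamma$. The regular representation of a finite group contains the trivial one, so $\|c\|_e\ge|\sum_gc(g)|$ for $c\in C_c(\Gamma)$. If $\Gamma$ is not amenable, it follows that $E_r(\infty)\ne\csr(\Gamma)$. The reduced group algebras then do not form a Banach bundle with the natural sections, so exotic fibres cannot be avoided in Theorem~\ref{thm:green}.

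This applies to a cocompact lattice in $SL_3(\mathbf Q_\ell)$. So the property in Theorem~\ref{thm:red} does not pass to lattices.

Willett \cite{Wlt} found such a bundle, with $\Gamma$ free of rank two, for which $C^*(\A)=\csr(\A)$. By Theorem~\ref{thm:green}(b), the reduced isomorphism of \cite{IKRSW} holds unchanged for every extension with this non-amenable kernel.
\end{example}

\subsection{Close local fields}

\begin{example}
Fix a prime $\ell$. Let $k_n=\mathbf Q_\ell(\varpi_n)$ with $\varpi_n^n=\ell$, and let $k_\infty=\mathbf F_\ell((\varpi_\infty))$; compare Kazhdan \cite{Kaz}. Expansions $\sum a_i\varpi_n^i$ with $0\le a_i<\ell$ identify all these fields with one locally compact space $Z$. In $k_n$ a carry moves $n$ places, so the field operations are jointly continuous on $(\mathbf N\cup\{\infty\})\times Z$.

The groups $GL_d(k_n)$ thus form a group bundle with open projection. It has a Haar system by \cite[Lemma~2.1]{IKRSW}. By Theorem~\ref{thm:red}, the algebras $\csr(GL_d(k_n))$, $n\le\infty$, form a continuous field across the change of characteristic.
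\end{example}

\subsection{Exactness}

A groupoid is \emph{exact} if its reduced crossed product functor preserves short exact sequences.

\begin{cor}
Suppose that each fibre of $\A$ is either amenable or a reductive group as in Theorem~\ref{thm:red}. Then $\A$ is exact. If $\A$ is normal in $\Sigma$ as in Theorem~\ref{thm:green} and $\Sigma/\A$ is exact, then $\Sigma$ is exact.
\end{cor}

\begin{proof}
For any $\A$-algebra $B$, the fibre of $B\rtimes_r\A$ at $u$ is $B(u)\rtimes_rA(u)$. For reductive $A(u)$ this is Theorem~\ref{thm:red}. For amenable $A(u)$ it holds because the fibre lies between the full and reduced crossed products. Each $A(u)$ acts amenably on a compact space, and so is exact \cite{AD}. A complex of $C_0(X)$-algebras which is short exact in every fibre is short exact. Hence $\A$ is exact. The last assertion follows from LaLonde's theorem that an extension of exact groupoids is exact \cite[\S5]{LaL}.
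\end{proof}

\end{document}
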